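\documentclass[10pt,leqno]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\renewcommand\labelenumi{(\roman{enumi})}
\let\le\leqslant
\let\ge\geqslant
\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\Har[1]{\mathcal{H}^{(#1)}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\HH{\mathbb{H}}
\newcommand*\Z[1]{\mathbf{Z}^{#1}}
\newcommand*\W[1]{\mathbf{\Gamma}_{#1}}
\newcommand*\rA{\mathbf{A}}
\newcommand*\rD{\mathbf{D}}
\newcommand*\rE{\mathbf{E}}
\newcommand*\half{\frac12}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ord}{ord}

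\title{A short proof of Pache's theorem\\ on shells of selfdual lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pache's theorem on the spherical designs carried by
selfdual lattices and their shadows. The method is to multiply or to add three
theta series, so as to obtain a form for the full modular group. It needs no
structure theorem for modular forms, no classification of lattices, and no
machine computation.
\end{abstract}

\section*{Introduction}

The average of a polynomial over a finite subset of a sphere may coincide with
its average over the whole sphere. When this happens for all polynomials of
degree at most~$t$, the subset is a \emph{spherical $t$-design} \cite{DGS}.
Pache \cite{Pache} found many such designs among the shells of selfdual lattices
and of their shadows. Our aim is to show that his main theorem follows from an
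inequality between two orders of vanishing and a few short additional arguments.

\medskip

Let $n\ge2$. For $X\subseteq\RR^n$ and $m>0$, the \emph{shell} $X_m$ is the set
of $x\in X$ of norm $\scal xx=m$; empty shells are disregarded in all statements
on designs. We write $\Z n$ for the cubic lattice, $\W n$ for the Witt lattice
($n\equiv0\bmod4$), and $\Sh(\Lambda)$ for the shadow of a selfdual
lattice~$\Lambda$. The Leech lattice is even selfdual of rank~$24$ and
minimum~$4$, and the shorter Leech lattice is selfdual of rank~$23$ and
minimum~$3$; nothing else about them will be used. If $R$ is a root system
spanning $\RR^n$, then $R^+$ is a selfdual lattice of minimum~$2$ in $\RR^n$
whose shell of norm~$2$ is~$R$. The remaining terms are defined in
Sections \ref{SDesigns} and~\ref{STheta}.

\begin{TheoremA}[Pache]\leavevmode
\begin{enumerate}
\item In the Leech lattice, every shell is an $11\half$-design.
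\item In the shorter Leech lattice and in its shadow, every shell is a $7$-design.
\item In the Korkine-Zolotareff lattice $\W8$, every shell is a $7\half$-design.
\item The shell of norm $m$ is a $5$-design in each of these cases, where $j,l\ge0$:
\[
\begin{array}{l@{\qquad}l}
\Z4, & m\text{ even};\\
\Z7, & m=4^j(8l+3);\\
\Sh(\Z{16}), & m\equiv2\bmod4;\\
(4\rA_5)^+\text{ and }(5\rD_4)^+, & m=4^j;\\
(2\rD_8)^+, & m\text{ odd}.
\end{array}
\]
\item Every shell of $\Lambda$ and of $\Sh(\Lambda)$ is a $3$-design if $\Lambda$ is
$\Z n$, or $\W n$, or a selfdual lattice of rank at most~$24$ and minimum at
least~$2$ whose root system is strongly eutactic. The last class contains the
selfdual lattices of minimum at least~$2$ with long shadow, and the even selfdual
lattices of rank at most~$24$. There are further selfdual lattices of rank at
most~$24$ in which certain shells are $3$-designs.
\end{enumerate}
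\end{TheoremA}

The last line of (iv) corrects a misprint. In the arXiv version of \cite{Pache},
Theorem~A has $m=4a+2$ there, while Theorem~36, which that line summarises, has
$m$ odd. The former cannot hold: we show in Section~\ref{SLong} that the shell of
norm~$6$ of $(2\rD_8)^+$ is not a $4$-design.

The use of theta series with harmonic coefficients for such questions is due to
Venkov, as are Claims (i) and~(iii) and the case of even lattices in~(v)
\cite{Venkov78,Venkov84}; see the survey \cite{Nebe}. Several cases can also be
obtained from invariants of automorphism groups \cite{GS}, and $\Z4$ is treated
in both ways in \cite{HNT}. The only proof of the whole theorem known to us is
that of \cite{Pache}. It writes the theta series in explicit bases, given by the
structure theorem for modular forms on the theta group, and goes through the
lattices with the help of their classification. Claim~(iv) is then read from a
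table of vanishing coefficients (Lemma~17 there), whose proof is sketched and
rests on theta identities to be checked by computer algebra.

\medbreak

Here is our approach. Let $A$ and $C$ be the theta series of $\Lambda$ and
$\Sh(\Lambda)$ weighted by a harmonic polynomial of even degree~$d$, and let
$B(z)=A(z+1)$. The modular group permutes $A$, $B$, $C$ up to scalars. The maximum
principle, applied to the product $ABC$, shows that either $A=C=0$ or
\begin{equation}\tag{$*$}
  2\ord A+\ord C\le \frac n4+\frac d2 .
\end{equation}
Together with the absence of forms of weight~$2$, this proves the claims on all
shells. For the special shells we make new triples from $(A,B,C)$ and apply the
same two facts to them. Only $\Z7$ needs a separate argument, which uses one
reflection.

The ingredients have known sources. Inequality~$(*)$ is implicit in
\cite[Prop.~14]{Pache}, where it comes from the structure theorem; Gaborit
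\cite{Gaborit} has a similar bound for the minima of a lattice and its shadow.
Multiplying the translates of a form in order to reach level one is a classical
device, used for example in \cite{Sturm}. Lemma~\ref{NewTriples}(i) is the Fricke
involution of level~$2$, and Lemma~\ref{Zeros}(iii) is a direct form of the
Atkin-Lehner relation for newforms \cite{AL}; related theta series in rank~$20$
are studied in \cite{BN}. Lemma~\ref{Elkies}, and the comparison series in its
proof, are due to Elkies \cite{Elkies}. The use of the Hamming code for $\Z7$
comes from the appendix of \cite{Pache}, where the invariants of the Weyl group
of $\rE_7$ are needed. What we add is a way of combining these ideas which
makes bases, tables and classifications unnecessary.

\medbreak

Sections \ref{SDesigns} and~\ref{STheta} fix the definitions and the
transformation laws. Section~\ref{SModular} proves~$(*)$, and
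Section~\ref{SZeros} locates vanishing coefficients in weights $12$ and~$14$.
Sections \ref{SCubic} to~\ref{SOther} deal with the lattices, and together prove
Theorem~A.

\part{General theory}

\section{Spherical designs}\label{SDesigns}

Let $\Har d$ be the space of harmonic polynomials on $\RR^n$ which are
homogeneous of degree~$d$. For a finite subset $X=-X$ of a sphere centred at the
origin, consider the condition
\begin{equation}\tag{$C_d$}
  \sum_{x\in X}P(x)=0\qquad\text{for all }P\in\Har d .
\end{equation}
It is automatic for odd $d$. A nonempty $X$ is a $(2s+1)$-design exactly when
$(C_2),(C_4),\dots,(C_{2s})$ hold \cite{DGS}. If $(C_{2s+4})$ holds as well, $X$
is called a \emph{$(2s+1+\half)$-design}.

The vectors of norm~$2$ in an integral lattice form a root system $R$. Let $R_i$
be its irreducible components and $V_i$ their linear spans. We say that $R$ is
\emph{strongly eutactic} if it is empty, or if it spans $\RR^n$ and the Coxeter
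numbers $h_i=|R_i|/\dim V_i$ are all equal.

\begin{Lemma}\label{DegreeTwo}
Condition $(C_2)$ holds if $X$ is invariant under an irreducible subgroup of
$\mathrm O(n)$. A root system of norm~$2$ satisfies $(C_2)$ if and only if it is
strongly eutactic.
\end{Lemma}

\begin{proof}
Harmonic quadratic forms correspond to symmetric matrices of trace zero. So
$(C_2)$ means that the symmetric operator $T\colon y\mapsto\sum_{x\in X}\scal xy\,x$
is scalar. Its eigenspaces are invariant under the symmetries of $X$, whence the
first claim. If $X=R$, the Weyl group of $R_i$ is irreducible on~$V_i$, so $T$ is
scalar on~$V_i$, and the scalar is $2h_i$ by taking the trace. Finally, $T$
vanishes on $R^\perp$.
\end{proof}

\section{Shadows and theta series}\label{STheta}

The \emph{shadow} of a selfdual lattice $\Lambda\subseteq\RR^n$ is
\[
  \Sh(\Lambda)=\{s\in\RR^n\mid 2\scal sx\equiv\scal xx\bmod 2\ \text{ for all }x\in\Lambda\}.
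\]
It is a coset of $\Lambda$, invariant under all automorphisms of $\Lambda$, and
equal to $\Lambda$ when $\Lambda$ is even. The shadow of an orthogonal sum is the
product of the shadows, and $\Sh(\Z n)=(\ZZ+\half)^n$. We use the classical
congruence \cite[Chap.~V, \S2, Thm.~2]{Serre}
\begin{equation}\label{Congruence}
  \scal ss\in n/4+2\ZZ\qquad\text{for all }s\in\Sh(\Lambda).
\end{equation}
Let $\sigma(\Lambda)$ be four times the least norm in $\Sh(\Lambda)$. The shadow
is \emph{long} if $\sigma(\Lambda)=n-8$.

Let $\HH$ be the upper half-plane, $\NN=\{0,1,2,\dots\}$, and $q^m=e^{i\pi mz}$.
By a \emph{series} we mean a function $F(z)=\sum_{m\in\frac14\NN}f_mq^m$,
absolutely convergent on~$\HH$. Its \emph{order} $\ord F$ is the least $m$ with
$f_m\ne0$, and $\ord0=\infty$. Powers of $z$ are taken with $0<\arg z<\pi$.

\begin{Definition}
Let $k\in\half\NN$, and let $\gamma$ be a complex number of modulus~$1$.
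A \emph{triple of weight $k$ and multiplier $\gamma$} consists of three series
$(A,B,C)$ such that
\begin{align*}
  A(z+1)&=B(z), & B(z+1)&=A(z), & C(z+1)&=\gamma\,C(z),\\
  \gamma A(-1/z)&=z^kA(z), & \gamma B(-1/z)&=z^kC(z), & \gamma\, C(-1/z)&=z^kB(z).
\end{align*}
\end{Definition}

Triples of given weight and multiplier form a vector space, and if one member of
a triple vanishes then all three do. We always write $A=\sum a_mq^m$ and
$C=\sum c_mq^m$. Since $A$ has period~$2$, its exponents are integers, and
$B=\sum(-1)^ma_mq^m$. The exponents of $C$ are even integers if $\gamma=1$, and
odd integers if $\gamma=-1$.

\begin{Proposition}\label{ThetaTriple}
Let $\Lambda\subseteq\RR^n$ be selfdual, and let $P\in\Har d$ with $d\ge0$ even.
Then
\[
  A(z)=\sum_{x\in\Lambda}P(x)\,q^{\scal xx},\qquad B(z)=A(z+1),\qquad
  C(z)=\sum_{x\in\Sh(\Lambda)}P(x)\,q^{\scal xx}
\]
form a triple of weight $k=n/2+d$ and multiplier $\gamma=e^{i\pi n/4}$.
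\end{Proposition}

\begin{proof}
The laws for $z+1$ follow from the integrality of $\Lambda$ and
from~\eqref{Congruence}. By Hecke's identity \cite[Chap.~IV, Thm.~3.4]{SW}, the
Fourier transform of $P(x)e^{-i\pi\scal xx/z}$ is
$i^{-d}(z/i)^kP(y)q^{\scal yy}$, and here $i^{-d}(z/i)^k=\gamma^{-1}z^k$. Poisson
summation therefore gives, for every $s\in\RR^n$,
\[
  \gamma\sum_{x\in\Lambda}e^{-2i\pi\scal sx}P(x)\,e^{-i\pi\scal xx/z}
  =z^k\sum_{y\in\Lambda+s}P(y)\,q^{\scal yy}.
\]
The choices $s=0$ and $s\in\Sh(\Lambda)$ give the laws for $A(-1/z)$ and
$B(-1/z)$. Replacing $z$ by $-1/z$ in the second of these gives the law for
$C(-1/z)$, because $z^k(-1/z)^k=e^{i\pi k}=\gamma^2$.
\end{proof}

We call this the \emph{theta triple} of $(\Lambda,P)$. The shell $\Lambda_m$
satisfies $(C_d)$ if and only if $a_m=0$ for all $P\in\Har d$, and likewise for
$\Sh(\Lambda)_m$ and~$c_m$. For $d>0$ we have $a_0=c_0=0$ and
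$\ord A\ge\min\Lambda$. We always have $\ord C\ge\sigma(\Lambda)/4$.

\section{Modular forms}\label{SModular}

We need two classical facts \cite[Chap.~VII, \S\S1.2, 4.4]{Serre}. First, the
maps $z\mapsto z\pm1$ and $z\mapsto-1/z$ suffice to move any point of $\HH$ into
the region $|\Re z|\le1/2$, $\Im z\ge\sqrt3/2$. Secondly, the product
\[
  \Delta(z)=q^2\prod_{m\ge1}(1-q^{2m})^{24}=q^2-24q^4+252q^6-\cdots,
\]
which has no zero in~$\HH$, satisfies $\Delta(-1/z)=z^{12}\Delta(z)$. A
\emph{modular form} of even weight $k$ is a series with $F(z+1)=F(z)$ and
$F(-1/z)=z^kF(z)$; its exponents are even integers. The next lemma is standard,
and we include its proof.

\begin{Lemma}\label{LevelOne}
Let $F$ be a nonzero series and let $k\in\half\NN$.
\begin{enumerate}
\item If $|F(z+1)|=|F(z)|$ and $|F(-1/z)|=|z|^k|F(z)|$, then $k-6\ord F\ge0$.
\item If $F$ is a modular form of even weight $k$, then moreover $k-6\ord F\ne2$.
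\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The function $G=F^{24}/\Delta^{2k}$ is holomorphic on $\HH$, and $|G|$ is
invariant under $z\mapsto z+1$ and $z\mapsto-1/z$. If $6\ord F>k$, then $G$ tends
uniformly to~$0$ as $\Im z\to\infty$. So $|G|$ attains a maximum on the region
above, hence on~$\HH$. Then $G$ is constant, hence zero, a contradiction.

(ii) Otherwise $G=F/\Delta^{(\ord F)/2}$ is a modular form of weight~$2$ with
nonzero constant term. By periodicity and Cauchy's theorem, that term is the
integral of $G(z)\,dz$ along the arc of the unit circle from $e^{2i\pi/3}$ to
$e^{2i\pi/3}+1=e^{i\pi/3}$. But $z\mapsto-1/z$ preserves $G(z)\,dz$ and reverses
the arc, so the integral is zero.
\end{proof}

\begin{Proposition}\label{Main}
Every nonzero triple of weight $k$ satisfies
\[
  2\ord A+\ord C\le k/2 .
\]
In particular, $(*)$ holds for every nonzero theta triple.
\end{Proposition}

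\begin{proof}
Apply Lemma~\ref{LevelOne}(i) to $ABC$, with $3k$ in place of $k$, and note that
$\ord B=\ord A$.
\end{proof}

\section{Zero coefficients in weights 12 and 14}\label{SZeros}

\begin{Lemma}\label{NewTriples}
Let $(A,B,C)$ be a triple whose weight $k$ is an even integer. In each case
below, $(A',B',C')$ is a triple of weight $k$ and multiplier~$1$:
\begin{enumerate}
\item $\gamma=1$ and
  $(A',B',C')=\bigl(C(\frac{z+1}2),\ C(\frac z2),\ 2^kB(2z)\bigr)$;
\item $\gamma=-1$ and $(A',B',C')=(B-C,\ A+C,\ -A-B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All the laws follow by direct substitution, except the one for $A'(-1/z)$
in~(i). For that one, we use that $B$ has period~$2$ and $C$ has period~$1$:
\[
  C\Bigl(\frac{z-1}{2z}\Bigr)
  =\Bigl(\frac{2z}{1-z}\Bigr)^{k}B\Bigl(\frac{2z}{1-z}\Bigr)
  =\Bigl(\frac{2z}{1-z}\Bigr)^{k}B\Bigl(\frac{2}{1-z}\Bigr)
  =z^k\,C\Bigl(\frac{z-1}2\Bigr)=z^kA'(z).\qedhere
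\]
\end{proof}

\begin{Lemma}\label{Zeros}
Let $(A,B,C)$ be a triple of weight $k$ and multiplier~$1$, with $a_0=c_0=0$.
\begin{enumerate}
\item If $k=12$ and $a_1=0$, then $A=B=C=a_2\Delta$.
\item If $k=12$ and $c_2=0$, then $C(z)=c_4\Delta(2z)$.
\item If $k=14$, then $c_{2m}=-2a_{2m}$ and $a_{4m}=(-1)^m2^{12}a_m$ for all
  integers $m\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Subtract the triple $a_2(\Delta,\Delta,\Delta)$. The first member of the
difference has order at least~$3$, and the third has order at least~$2$. As
$2\cdot3+2>6$, the difference is zero by Proposition~\ref{Main}.

(ii) The triple of Lemma~\ref{NewTriples}(i) has no constant terms, and
$A'=-c_2q+c_4q^2+\cdots$. By~(i), $C(z/2)=B'(z)=c_4\Delta(z)$.

(iii) The sum $A+B+C$ is a modular form of weight~$14$ without constant term. If
it were nonzero, its order would be one of $2,4,6,\dots$, all of which are
excluded by Lemma~\ref{LevelOne}. Hence $A+B+C=0$, and so $c_{2m}=-2a_{2m}$. Apply
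this relation to the triple of Lemma~\ref{NewTriples}(i), for which
$a'_{2m}=c_{4m}$ and $c'_{2m}=(-1)^m2^{14}a_m$. We obtain
$(-1)^m2^{14}a_m=-2c_{4m}=4a_{4m}$.
\end{proof}

\part{Application to selfdual lattices}

\section{Cubic and Witt lattices}\label{SCubic}

Recall that $\W n$ is generated by $(\half,\dots,\half)$ and the vectors of
$\Z n$ whose coordinates have an even sum. In particular, $\W8$ is even and has
$240$ vectors of norm~$2$.

\begin{Theorem}\label{Cubic}\leavevmode
\begin{enumerate}
\item Every shell of $\Z n$, of $\W n$, or of one of their shadows is a $3$-design.
\item The shells $(\Z4)_m$ with $m$ even, $\Sh(\Z{16})_m$ with $m\equiv2\bmod4$,
  and $(\Z7)_m$ with $m=4^j(8l+3)$ are $5$-designs.
\end{enumerate}
\end{Theorem}

\begin{proof}
The signed permutations of coordinates preserve $\Z n$, and those with an even
number of minus signs preserve $\W n$ (where $n\ge4$). Both groups are
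irreducible, so (i) follows from Lemma~\ref{DegreeTwo}. For (ii) it remains to
check $(C_4)$. Let $P\in\Har4$.

\smallskip
\emph{Rank $4$.} The theta triple has weight~$6$ and multiplier~$-1$. In
Lemma~\ref{NewTriples}(ii) we have $\ord A'\ge1$ and $\ord C'\ge2$. As
$2\cdot1+2>3$, Proposition~\ref{Main} gives $A+B=0$. Thus $a_m=0$ for even~$m$.

\smallskip
\emph{Rank $16$.} The theta triple has weight~$12$ and multiplier~$1$, and
$c_2=0$ since the least norm in the shadow is~$4$. By Lemma~\ref{Zeros}(ii), all
exponents of $C$ are multiples of~$4$.

\smallskip
\emph{Rank $7$.} After averaging over signed permutations, $P$ is a combination
of $\sum x_i^4$ and $\sum_{i<j}x_i^2x_j^2$. Being harmonic, it is then a multiple
of
\[
  Q(x)=\sum_ix_i^4-\sum_{i<j}x_i^2x_j^2 .
\]
So we have to study the sum $S(m)$ of $Q$ over $(\Z7)_m$.

Let $H\subseteq(\ZZ/2\ZZ)^7$ be the Hamming code. It has $1,7,7,1$ words of
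weights $0,3,4,7$, the words of weight~$4$ are orthogonal to $H$, and the
automorphism group of $H$ is doubly transitive on coordinates. We may assume that
$(1,1,1,1,0,0,0)\in H$. Let $L$ be the preimage of $H$ in $\Z7$. The vector
$r=(1,-1,-1,-1,0,0,0)$ lies in $L$ and has even scalar products with $L$. So the
reflection $x\mapsto x-\half\scal xr\,r$ preserves $L$, and therefore
\[
  \sum_{x\in L_m}(2x_1)^4=\sum_{x\in L_m}(x_1+x_2+x_3+x_4)^4 .
\]
By double transitivity, $u=\sum_{L_m}x_i^4$ and $v=\sum_{L_m}x_i^2x_j^2$ do not
depend on the indices $i\ne j$. The other quartic monomials have sum zero, since
$L$ is invariant under changes of signs. Thus $16u=4u+36v$, so that $u=3v$ and
$\sum_{L_m}Q=7u-21v=0$.

Let $s_w(m)$ be the sum of $Q$ over the vectors of $(\Z7)_m$ whose odd
coordinates occupy a prescribed set of $w$ positions; it does not depend on this
set. We have
\[
  s_0(m)+7s_3(m)+7s_4(m)+s_7(m)=0,\qquad S(m)=\sum_w\binom7w s_w(m).
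\]
If $m\equiv3\bmod8$, only $w=3$ occurs, and so $S(m)=0$. For any $m$, only $w=0$
and $w=4$ occur in norm $4m$, and $s_0(4m)=16S(m)$. Hence
\[
  S(4m)=s_0(4m)+35s_4(4m)=-4s_0(4m)=-64S(m),
\]
and the claim follows by induction on $j$.
\end{proof}

\section{Even selfdual lattices}\label{SEven}

\begin{Theorem}[Venkov]\label{Even}
Every shell is an $11\half$-design in the Leech lattice, a $7\half$-design in
$\W8$, and a $3$-design in any even selfdual lattice of rank at most~$24$. In
particular, the root systems of all these lattices are strongly eutactic.
\end{Theorem}

\begin{proof}
Let $\Lambda$ be even selfdual; its rank is a multiple of~$8$
by~\eqref{Congruence}. For $P\in\Har d$ with $d>0$ even, $A=B=C$ is a modular
form of weight $n/2+d$. By Lemma~\ref{LevelOne}, it vanishes whenever
$n/2+d-6\min\Lambda$ is negative or equal to~$2$. This number is $d-12$ for the
Leech lattice and $d-8$ for~$\W8$. For $d=2$ and $n\le24$ it is at most~$2$ and
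congruent to $2$ modulo~$4$. The last claim follows from Lemma~\ref{DegreeTwo}.
\end{proof}

\section{Selfdual lattices with long shadow}\label{SLong}

\begin{Lemma}[Elkies]\label{Elkies}
Let $\Lambda$ be selfdual, of rank $n\ge8$ and minimum at least~$2$. Then
$\sigma(\Lambda)\ge n-8$ if and only if $|\Lambda_2|=2n(23-n)$.
\end{Lemma}

\begin{proof}
Take the theta triples of $\Lambda$, $\Z n$ and $\Z{n-8}\oplus\W8$ with $P=1$,
and combine them with coefficients $1$, $n/8-1$ and $-n/8$. Since $\Z p$ has $2p$
vectors of norm~$1$ and $2p(p-1)$ of norm~$2$, the result is a triple of
weight~$n/2$ with
\[
  A=\bigl(|\Lambda_2|-2n(23-n)\bigr)q^2+O(q^3).
\]
The last two shadows have no vector of norm less than $(n-8)/4$. So the two
conditions of the lemma are equivalent to $\ord C\ge(n-8)/4$ and to $\ord A\ge3$
respectively. The first gives $2\ord A+\ord C\ge n/4+2$. The second forces
$n\le23$, and so gives $2\ord A\ge6>n/4$. In either case the triple is zero by
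Proposition~\ref{Main}, and then both conditions hold.
\end{proof}

\begin{Theorem}\label{Long}\leavevmode
\begin{enumerate}
\item If $\Lambda$ is selfdual, of rank $n\ge8$ and minimum at least~$2$, and if
  $\sigma(\Lambda)\ge n-8$, then every shell of $\Lambda$ or $\Sh(\Lambda)$ is a
  $3$-design. Moreover $n\le23$, and $\Lambda_2$ is strongly eutactic.
\item Every shell of the shorter Leech lattice or of its shadow is a $7$-design.
\item The shells of odd norm of $(2\rD_8)^+$, and the shells of norm $4^j$ of
  $(4\rA_5)^+$ and $(5\rD_4)^+$, are $5$-designs.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $P\in\Har2$ we have $2\ord A+\ord C\ge4+(n-8)/4>n/4+1$, so $A=C=0$
by~$(*)$. The other claims follow from Lemmas \ref{Elkies} and~\ref{DegreeTwo}.

(ii) Lemma~\ref{Elkies} gives $\sigma(\Lambda)\ge15$. For $P\in\Har d$ with
$d=2,4,6$, we thus have $2\ord A+\ord C\ge6+15/4>23/4+d/2$, so $A=C=0$ by~$(*)$.

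(iii) These lattices have ranks $16$, $20$, $20$, and they have $224$, $120$,
$120$ roots. By Lemma~\ref{Elkies} they satisfy the hypothesis of~(i), so only
$(C_4)$ is left. Let $P\in\Har4$.

In rank~$16$, the theta triple has weight~$12$ and multiplier~$1$, and $a_1=0$.
By Lemma~\ref{Zeros}(i) we have $A=a_2\Delta$, and $\Delta$ has only even
exponents.

In rank~$20$, the theta triple has weight~$14$ and multiplier~$-1$. We have
$a_1=0$, and also $c_1=0$ since $\sigma(\Lambda)\ge12$. The triple of
Lemma~\ref{NewTriples}(ii) has no constant terms, and $a'_m=(-1)^ma_m-c_m$. Thus
$a'_1=0$, and Lemma~\ref{Zeros}(iii) gives $a'_{4^j}=0$ for all~$j$. As $c_m=0$
for even $m$, we obtain $a_{4^j}=0$.
\end{proof}

\begin{Remark}
Write the roots of $(2\rD_8)^+$ as $\pm e_i\pm e_j$, with $1\le i<j\le8$ or
$9\le i<j\le16$. For $P=x_1^4-6x_1^2x_9^2+x_9^4$ we have $a_2=56$, so
$A=56\,\Delta$ and $a_6=56\cdot252\ne0$. Hence the shell of norm~$6$ is not a
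$4$-design, as announced in the Introduction.
\end{Remark}

\section{Other selfdual lattices of rank at most 24}\label{SOther}

\begin{Theorem}\label{Other}
Let $\Lambda$ be a selfdual lattice of rank $n\le24$. The shells $\Lambda_m$ and
$\Sh(\Lambda)_m$ are $3$-designs in the following cases:
\begin{enumerate}
\item $\min\Lambda\ge2$, the root system $\Lambda_2$ is strongly eutactic, and
  $m$ is arbitrary;
\item $n=24$, $\min\Lambda\ge2$, and $m=4^j$;
\item $n=24$, $\sigma(\Lambda)\ge16$, and $m=2\cdot4^j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Consider the theta triple of $(\Lambda,P)$ for $P\in\Har2$.

(i) By Lemma~\ref{DegreeTwo} we have $\ord A\ge3$. Suppose that the triple is
nonzero. Then $n/4-\ord C$ is an even integer by~\eqref{Congruence}. It is less
than~$6$ because $\ord C>0$, so it is at most~$4$. Now $(*)$ gives $2\ord A\le5$,
a contradiction.

(ii) and (iii) The triple has weight~$14$ and multiplier~$1$, so
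Lemma~\ref{Zeros}(iii) applies. In~(ii) we have $a_1=c_1=0$. In~(iii) we have
$c_2=0$, hence $a_2=0$. The relations of that lemma then give $a_m=c_m=0$ for the
stated values of~$m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Claims (i) and~(iii) are in Theorem~\ref{Even}, and Claim~(ii) is
Theorem~\ref{Long}(ii). Claim~(iv) consists of Theorems \ref{Cubic}(ii)
and~\ref{Long}(iii). The first sentence of Claim~(v) is given by
Theorems \ref{Cubic}(i) and~\ref{Other}(i), and the second by
Theorems \ref{Long}(i) and~\ref{Even}. The third follows from
Theorem~\ref{Other}(ii) and~(iii). For instance, $\Z{16}\oplus\W8$ has
minimum~$1$, is not cubic, and has $\sigma=16$; its shells of norm $2\cdot4^j$
are nonempty, and they are $3$-designs.
\end{proof}

\begin{Remark}
Some results of \cite{Pache} go beyond the statement of Theorem~A and are not
reproved here. Among them are the numerical upper bounds on strengths, further
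$3\half$-designs, and a family of $3$-designs in $\Z3\oplus\W8$.
\end{Remark}

\end{document}
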